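# Local cohomology of multi-Rees algebras and completeness of power products without Hyry's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar and Verma proved that, under a vanishing condition of Hyry, all power products of $\mathfrak m$-primary ideals in a $d$-dimensional analytically unramified local ring are complete once those with at most $d-1$ factors are. We remove the condition. For arbitrary ideals of positive height, the number of factors to be tested grows by an explicit linear function of finitely many local cohomology invariants, which vanish under Hyry's condition. Outside small residue characteristics, the resulting bound is attained in regular local rings for every $d\ge3$, every number of ideals and every value of the correction. We also show that any finite set of nonzero exponents is the set of non-complete products of some family of ideals.

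## 1. Introduction

Our aim is to decide how many power products of a family of ideals must be tested in order to know that all of them are complete, when nothing is assumed about the multi-Rees algebra.

An ideal is *complete* if it equals its integral closure. In a two-dimensional regular local ring, products of complete ideals are complete by Zariski's theorem [ZS, Appendix 5]. Huneke [Hu] showed that this fails in dimension three. Reid, Roberts and Vitulli [RRV] found a substitute for a monomial ideal in $d$ variables: all its powers are complete if the first $d-1$ are. Singla [Si] replaced $d$ by the analytic spread. To describe the later results we need some notation.

Throughout, $(R,\mathfrak m,k)$ is an analytically unramified Noetherian local ring of dimension $d$, and $I_1,\dots,I_s$ are proper ideals of positive height. For $\mathbf n\in\mathbb N^s$ put $\mathbf I^{\mathbf n}=I_1^{n_1}\cdots I_s^{n_s}$ and $|\mathbf n|=\sum n_i$. The unit vectors are $\mathbf e_1,\dots,\mathbf e_s$. Let
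$$\mathcal R=\bigoplus_{\mathbf n\in\mathbb N^s}\mathbf I^{\mathbf n}\mathbf t^{\mathbf n}\ \subseteq\ \overline{\mathcal R}=\bigoplus_{\mathbf n\in\mathbb N^s}\overline{\mathbf I^{\mathbf n}}\,\mathbf t^{\mathbf n}.$$
This extension is module-finite by Rees's theorem (see [SH, Chapter 9]). We write $\mathcal R_+$ for the sum of the ideals $(I_it_i)$ and $\mathcal R_{++}$ for their product. Let $\ell$ be the analytic spread of $I_1\cdots I_s$, and let $r=\dim(\mathcal R/\mathfrak m\mathcal R)-1\le d+s-2$. Length is denoted by $\lambda$.

Following [SV], we say that *Hyry's condition* holds if $[H^i_{\mathcal R_{++}}(\overline{\mathcal R})]_{\mathbf n}=0$ for all $i\geq 0$ and all $\mathbf n\in\mathbb N^s$.

**Theorem 1.1** (Sarkar–Verma, Hayasaka). *Assume Hyry's condition. If $\mathbf I^{\mathbf n}$ is complete for $1\le|\mathbf n|\le\ell-1$, then it is complete for all $\mathbf n$.*

For $\mathfrak m$-primary ideals, where $\ell=d$, this is the main theorem of Sarkar and Verma [SV, Theorem 3.13]. The extension to other ideals is due to Hayasaka [Ha, Theorems 4.1 and 5.6]. We replace Hyry's condition by a number which is always finite.

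**Definition 1.2.** Grade $\overline{\mathcal R}$ by total degree, and put
$$H^i_n=[H^i_{\mathcal R_+}(\overline{\mathcal R})]_n,\qquad h^i_n=\sum_{j\ge0}\dim_k\operatorname{Tor}^R_j(k,H^{i+j}_n).$$
For $p\ge0$, let $\varepsilon_p$ be the least $e\geq 0$ with $(I_1+\dots+I_s)^eH^1_p=0$. The *defect* in degree $p$ is
$$\Delta_p=\varepsilon_p+\sum_{i=1}^{r}\binom{r-1}{i-1}h^{i+1}_{p-i}.$$
Put $\kappa=0$ if $\operatorname{char}k=0$, if $\operatorname{char}k>r-2$, or if $\Delta_p=0$. Otherwise put $\kappa=\lfloor(r-2)^2/4\rfloor$.

By Lemma 3.1, $\varepsilon_p$ is finite, and it is zero when $R$ is normal. Our main theorem is the following.

**Theorem 1.3.** *Let $p\ge0$ and $N=p+\Delta_p+\kappa$.*

1. *For $|\mathbf n|>N$ we have $\overline{\mathbf I^{\mathbf n}}=\sum_{n_i>0}I_i\,\overline{\mathbf I^{\mathbf n-\mathbf e_i}}$. Hence, if $\mathbf I^{\mathbf n}$ is complete for $1\le|\mathbf n|\le N$, then it is complete for all $\mathbf n$.*
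2. *If $R$ contains a field and the ideals are $\mathfrak m$-primary, then (1) also holds with $h^i_n$ replaced by $\lambda(H^i_n)$. The lengths that occur are finite.*
3. *Hyry's condition implies $\Delta_{\ell-1}=0$.*

Thus Theorem 1.1 is a case of defect zero. As an illustration, let $R$ be normal and contain $\mathbb Q$. Then all powers of an $\mathfrak m$-primary ideal $I$ are complete as soon as $I^n$ is complete for
$$n\le d-1+\sum_{i=2}^d\binom{d-2}{i-2}\lambda(H^i_{d-i}).$$
For a normal surface singularity the right side is at most $p_g+1$, the known bound for normal reduction numbers (see [OWY]).

The bound cannot be lowered, even in regular rings.

**Theorem 1.4.** *Let $k$ be a field, $R=k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$ with $d\ge3$, and let $s\ge1$ and $\Delta\ge0$. There are $\mathfrak m$-primary ideals $I_1,\dots,I_s$ with $\Delta_{d-1}=\Delta$ such that $\mathbf I^{\mathbf n}$ is complete for $|\mathbf n|<d-1+\Delta$, but $I_1^{d-1+\Delta}$ is not complete. If $\Delta=0$, they can be chosen to satisfy Hyry's condition.*

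In particular, the number $d-1$ in the theorem of Sarkar and Verma is optimal under their own hypothesis. Our last theorem shows that a test valid for all families can leave out no exponent at all.

**Theorem 1.5.** *Let $R=\mathbb C[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$ with $d\ge3$.*

1. *For every finite set $\Sigma\subset\mathbb N^s\setminus\{\mathbf 0\}$ there are $\mathfrak m$-primary ideals $I_1,\dots,I_s$ such that $\mathbf I^{\mathbf n}$ fails to be complete exactly for $\mathbf n\in\Sigma$.*
2. *A set of positive integers equals $\{n: I^n\text{ is not complete}\}$ for some $\mathfrak m$-primary ideal $I$ if and only if it is finite or cofinite.*

Two questions are left open. We do not know whether $\kappa$ can be dropped from Theorem 1.3 in small residue characteristic. Also, Theorem 1.4 shows optimality in terms of the total defect, but not optimality of each binomial weight.

Section 2 proves the vanishing statement that we need. Bounding regularity by a diagonal of cohomology groups is an idea of Brodmann, whose estimates are doubly exponential in the dimension (see [BS]). Our argument uses Beilinson's resolution and a determinantal complex, in the tradition of Gruson, Lazarsfeld and Peskine [GLP]; see also Rathmann [Ra]. Section 3 proves Theorem 1.3, and Sections 4 and 5 contain the examples. Our ideals have the same shape as an example of Huckaba and Huneke [HH]. The use of hyperelliptic curves to produce large normal reduction numbers goes back to Okuma, Watanabe and Yoshida [OWY].

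## 2. Vanishing of cohomology on projective space

In this section $k$ is any field and we work on $\mathbb P^r_k$, with $r\geq1$. A sheaf $G$ is *$m$-regular* if $H^i(G(m-i))=0$ for all $i\ge1$. A $0$-regular sheaf is globally generated and $m$-regular for all $m\ge0$. Tensor products of $0$-regular vector bundles are $0$-regular [L, §1.8].

The bundle $\Omega^j(j+1)$ is $0$-regular, of degree $\binom{r-1}{j}$. By Bott's formula, for $b<r$ the group $H^b(\Omega^c(u))$ vanishes unless $b=0$ and $u>c$, or $b=c$ and $u=0$. We write $D^jG=(\operatorname{Sym}^jG^\vee)^\vee$.

**Lemma 2.1.** *Let $G$ be a $0$-regular vector bundle and $1\le b\le r$. Then $H^b(D^jG(u))=0$ for $u\ge j(r-b)-r$.*

*Proof.* We prove this, by descending induction on $b$, for every product $M=\bigotimes_\nu D^{j_\nu}G_\nu$ with the $G_\nu$ $0$-regular and $\sum j_\nu=j$.

The kernel $G'_\nu$ of $H^0(G_\nu)\otimes\mathcal O\to G_\nu$ is $1$-regular. Hence $M$ is a quotient of the trivial bundle $\bigotimes D^{j_\nu}(H^0(G_\nu)\otimes\mathcal O)$, and the kernel is filtered by bundles $M'(-a)$ with $1\le a\le j$ and $M'$ of the same kind as $M$. Now $H^b(\mathcal O(u))=0$ because $u\ge-r$. Also $H^{b+1}(M'(u-a))=0$, by induction if $b<r$ and trivially if $b=r$. ∎

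**Proposition 2.2.** *Let $\mathcal F$ be a complex of quasi-coherent sheaves with no cohomology sheaves in positive degrees. Suppose that*
$$\delta=\sum_{i=1}^r\binom{r-1}{i-1}\dim_k\mathbb H^i(\mathcal F(-i))<\infty .$$
*Put $\kappa=0$ if $\operatorname{char}k=0$, $\operatorname{char}k>r-2$ or $\delta=0$, and $\kappa=\lfloor (r-2)^2/4\rfloor$ otherwise. Then $\mathbb H^i(\mathcal F(m))=0$ whenever $i\ge1$ and $m+i\ge\delta+\kappa$.*

*Proof.* Truncating $\mathcal F$ below degree $-r$ does not change these groups, so we may assume that $\mathcal F$ is bounded.

Beilinson's resolution of the diagonal [Be] exhibits $\mathcal F$ as an iterated cone of the complexes $R\Gamma(\mathcal F(-1-j))\otimes\Omega^j(j+1)[j]$, for $0\le j\le r$. There are no higher Ext groups between the bundles $\Omega^j(j+1)$, so the maps defining the cones are represented by chain maps. Thus $\mathcal F$ is quasi-isomorphic to a bounded complex with terms
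$$C^a=\bigoplus_{j=0}^r\mathbb H^{a+j}(\mathcal F(-1-j))\otimes\Omega^j(j+1).$$
In particular, $C^1$ is a globally generated vector bundle of degree $\delta$.

Let $Z=\ker(C^1\to C^2)$. The sequence $0\to Z\to C^1\to C^2\to\cdots$ is exact and bounded, so it splits locally. Hence $Z$ is a subbundle of $C^1$. As $C^1/Z$ is globally generated, $e:=\deg Z\le\delta$.

For $0\le b\le j<r$, Bott's formula gives $H^b(C^a(-j-2))=0$ for every $a$. The same sequence therefore gives $H^j(Z(-j-2))=0$ for $j<r$. By Serre duality, $G=Z^\vee(1)$ is $0$-regular.

The map $C^0\to Z$ is onto. Choose a finite-dimensional space $V\subseteq H^0(C^0)$ generating $Z$, and let $K=\ker(V\otimes\mathcal O\to Z)$. There is a chain map
$$K\simeq[V\otimes\mathcal O\to Z]\longrightarrow[\cdots\to C^{-1}\to C^0\to Z]\simeq\mathcal F .$$
Its cone is quasi-isomorphic to a complex of direct sums of $0$-regular bundles, placed in degrees $\le0$. So $H^i(K(m))\to\mathbb H^i(\mathcal F(m))$ is onto for $i\ge1$ and $m+i\ge0$. If $Z=0$, which is the case when $\delta=0$, we take $V=0$ and are done.

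Otherwise the Buchsbaum–Rim complex [E, §A2.6] of the surjection $V\otimes\mathcal O\to Z$ is a left resolution of $K$. Its $j$-th term, for $j\ge0$, is
$$\textstyle\bigwedge^{\operatorname{rk}Z+1+j}V\otimes D^j(Z^\vee)\otimes\det Z^\vee ,$$
a direct sum of copies of $D^jG(-e-j)$. It suffices to show that
$$H^{i+j}(D^jG(m-e-j))=0\quad\text{for }0\le j\le r-i,\ \ m+i\ge e+\kappa .$$

If $j!$ is invertible in $k$, then $D^jG$ is a summand of $G^{\otimes j}$. It is therefore $0$-regular, and the vanishing holds.

If not, then $j\geq\operatorname{char}k\geq2$. Lemma 2.1 gives the vanishing as soon as $m+i-e\ge(j-1)(r-i-j)$. This product is at most $\lfloor(r-2)^2/4\rfloor$. It is zero if $\operatorname{char}k>r-2$, since then $j=r-1$ and $i=1$. ∎

**Remark 2.3.** For the kernel of a surjection $V\otimes\mathcal O\to\Omega^1(2)$, Proposition 2.2 gives the vanishing theorem for Koszul modules of Aprodu, Farkas, Papadima, Raicu and Weyman [AFPRW], with the same condition on the characteristic. Examples of Raicu and VandeBogert [RV] show that the proposition does need a correction in small characteristic.

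## 3. Local cohomology of multi-Rees algebras and products of complete ideals

Let $Q$ be the total quotient ring of $R$. Let $\Gamma\subseteq Q[t_1^{\pm1},\dots,t_s^{\pm1}]$ consist of the elements multiplied into $\overline{\mathcal R}$ by a power of $\mathcal R_+$. Each $I_i$ contains a nonzerodivisor, so $H^1_n=\Gamma_n/\overline{\mathcal R}_n$. We write $\Gamma=\bigoplus\Gamma_{\mathbf n}\mathbf t^{\mathbf n}$ with $\Gamma_{\mathbf n}\subseteq Q$.

**Lemma 3.1.** *If $|\mathbf n|\ge0$ and $\Gamma_{\mathbf n}\neq0$, then $\mathbf n\in\mathbb N^s$. For $\mathbf n\ge\mathbf m\ge\mathbf 0$ we have $\Gamma_{\mathbf n}\subseteq\Gamma_{\mathbf m}$ and $\Gamma_{\mathbf n}\cap R=\overline{\mathbf I^{\mathbf n}}$. The number $\varepsilon_p$ is finite, and it is zero if $R$ is normal.*

*Proof.* We have $u\in\Gamma_{\mathbf n}$ if and only if $uI_j^c\subseteq\overline{\mathbf I^{\mathbf n+c\mathbf e_j}}$ for all $j$ and all large $c$. Here the right side is read as $0$ for exponents outside $\mathbb N^s$. If $s\ge2$ and $n_i<0$, taking $j\ne i$ gives $u=0$. The inclusion $\Gamma_{\mathbf n}\subseteq\Gamma_{\mathbf m}$ is also clear.

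Let $\mathbf n\ge\mathbf 0$ and $u\in\Gamma_{\mathbf n}$. Take a valuation $v$ of $R$ modulo a minimal prime, nonnegative on $R$. Since $v(I_1)<\infty$, we get $v(u)\ge v(\mathbf I^{\mathbf n})$. So $u$ is integral over $R$, and $u\in\overline{\mathbf I^{\mathbf n}}$ if $u\in R$.

Finally, $H^1_p$ is finitely generated, and each $u\in\Gamma_{\mathbf n}$ satisfies $uI_j^c\subseteq\Gamma_{\mathbf n}\cap R$ for large $c$. Hence $\varepsilon_p$ is finite. ∎

**Proposition 3.2.** *If Hyry's condition holds, then $H^i_n=0$ whenever $i+n\ge\ell$.*

*Proof.* Choose finite free modules $V_j$ mapping onto $I_j$, and let $P=\operatorname{Sym}(V_1\oplus\dots\oplus V_s)$. The multigraded Proj of $\mathcal R$ is the blow-up $X$ of $I_1\cdots I_s$. Its closed fibre has dimension $\ell-1$, so coherent sheaves on $X$ have no cohomology in degrees $\ge\ell$.

Let $\mathcal B$ be the sheaf of $\overline{\mathcal R}$ on $X$. Hyry's condition says that, for $\mathbf n\ge\mathbf 0$, the sheaf $\mathcal B(\mathbf n)$ is acyclic with sections $\overline{\mathcal R}_{\mathbf n}$. So the degree $\mathbf n$ part of the Koszul complex of $\overline{\mathcal R}$ over $P$ is the complex of sections of the following complex of acyclic sheaves:
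$$\mathcal B\otimes\bigotimes_{j=1}^s\Big[\textstyle\bigwedge^{n_j}V_j\otimes\mathcal O\to\bigwedge^{n_j-1}V_j\otimes\mathcal O(\mathbf e_j)\to\cdots\to\mathcal O(n_j\mathbf e_j)\Big].$$
Since $V_j\otimes\mathcal O\to\mathcal O(\mathbf e_j)$ is onto, each bracket is a locally split right resolution of a vector bundle. Thus the complex resolves one coherent sheaf $\mathcal Z$, and
$$\operatorname{Tor}^P_a(\overline{\mathcal R},R)_{\mathbf n}\cong H^{|\mathbf n|-a}(X,\mathcal Z).$$

It follows that $\operatorname{Tor}^P_a(\overline{\mathcal R},R)$ lives in total degrees at most $a+\ell-1$. By the change of rings spectral sequence, so does $\operatorname{Tor}^P_a(\overline{\mathcal R},k)$. The $a$-th module in the minimal graded free resolution of $\overline{\mathcal R}$ over $P$ is therefore generated in degrees at most $a+\ell-1$. Computing local cohomology from this resolution gives the assertion. ∎

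*Proof of Theorem 1.3.* Part (3) follows from Proposition 3.2. For (1), put $\rho=N-\varepsilon_p\ge p$. We claim that
$$\Gamma_{n+1}=\mathcal R_1\Gamma_n\quad\text{for }n\ge\rho. \tag{3.1}$$

To prove this we may tensor $\mathcal R$ and $\overline{\mathcal R}$ with a flat local extension of $R$ whose maximal ideal is extended from $\mathfrak m$. So we assume that $k$ is infinite. Then there are $T_0,\dots,T_r\in\mathcal R_1$ such that $\overline{\mathcal R}$ is finite over $R[T_0,\dots,T_r]$. It defines a coherent sheaf $\mathcal B$ on $\mathbb P^r_R$ with
$$H^0(\mathcal B(n))=\Gamma_n,\qquad H^i(\mathcal B(n))=H^{i+1}_n\quad(i\ge1).$$
By the Koszul complex on $T_0,\dots,T_r$, (3.1) follows from
$$H^i(\mathcal B(n))=0\quad\text{for }i\ge1,\ n+i\ge\rho. \tag{3.2}$$

This is trivial if $r=0$. For $r\geq1$, let $\mathcal F=\mathcal B(p)\otimes^{\mathbf L}_Rk$, a complex on $\mathbb P^r_k$. Then $R\Gamma(\mathcal F(m))=R\Gamma(\mathcal B(p+m))\otimes^{\mathbf L}_Rk$. The hyper-Tor spectral sequence gives $\dim\mathbb H^i(\mathcal F(-i))\le h^{i+1}_{p-i}$ for $i\ge1$. By Proposition 2.2,
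$$\mathbb H^i(\mathcal F(m))=0\quad\text{for }i\ge1,\ m+i\ge\rho-p.$$
Suppose that (3.2) fails for some $n$, and take the largest $i$ for which it fails. Then $\mathbb H^i(\mathcal F(n-p))=H^i(\mathcal B(n))\otimes_Rk$, which is nonzero by Nakayama's lemma. This contradiction proves (3.2), and with it (3.1).

Now let $n\ge N$. By (3.1), $\Gamma_n=\mathcal R_{n-\rho}\Gamma_\rho$. So each multigraded component of $\Gamma_n$ is a sum of modules $\mathbf I^{\mathbf a}\Gamma_{\mathbf b}$ with $|\mathbf a|\ge\varepsilon_p$ and $|\mathbf b|=\rho\ge p$. By Lemma 3.1 and the definition of $\varepsilon_p$, these lie in $R$. Hence $\Gamma_n=\overline{\mathcal R}_n$, again by Lemma 3.1. So (3.1) reads $\overline{\mathcal R}_{n+1}=\mathcal R_1\overline{\mathcal R}_n$ for $n\ge N$. This is the first assertion of (1), and the second follows by induction on $|\mathbf n|$.

For (2), localize at a prime $\mathfrak p\ne\mathfrak m$. Then $\overline{\mathcal R}$ becomes $R_{\mathfrak p}[t_1,\dots,t_s]$, so $H^i_n$ has finite length whenever $i+n\ge1$. In proving (3.2) we may also assume that $R$ is complete, with coefficient field $k$. Apply Proposition 2.2 to the direct image of $\mathcal B(p)$ under the affine map $\mathbb P^r_R\to\mathbb P^r_k$. This gives (3.2) directly, and the rest of the proof is unchanged. ∎

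## 4. Examples attaining the bound

Fix a field $k$ and integers $d\ge3$, $s\ge1$, $q\ge2$ and $1\le m\le d-2$. Put $c=d-2-m$ and $D=4q$. Let
$$S=k[x_0,\dots,x_m,z,w_1,\dots,w_c],\qquad \deg x_i=1,\quad \deg z=q,\quad \deg w_i=2q,$$
with homogeneous maximal ideal $\mathfrak m$. Put $w_0=z(z-x_0^q)$, $h=x_1^{D-1}$ and $J=(w_0,\dots,w_c,h)$. We consider the $\mathfrak m$-primary ideals
$$I_1=J_D\oplus S_{>D},\qquad I_2=\dots=I_s=S_{\ge D}.$$

**Proposition 4.1.**

1. *$\mathbf I^{\mathbf n}$ fails to be complete exactly when $\mathbf n=n\mathbf e_1$ with $n\ge q$.*
2. *Let $\mathfrak a=\mathcal R_{++}$ and $\mathbf n\ge\mathbf 0$, or let $\mathfrak a=\mathcal R_+$ and $|\mathbf n|>-s$. Then $[H^i_{\mathfrak a}(\overline{\mathcal R})]_{\mathbf n}=0$ unless $i=m+1$ and $\mathbf n=n\mathbf e_1$ with $1\le n\le q-1-m$. In that case it is killed by $\mathfrak m$ and has dimension $\binom{q-1-n}{m}$.*

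*Proof.* Let $\mathcal S=S[u]$ with $\deg u=-1$, and let $K=(J,u)$, a complete intersection. Its minimal primes are $(u,w_1,\dots,w_c,x_1,z)$ and $(u,w_1,\dots,w_c,x_1,z-x_0^q)$. Locally at each of them, $K$ is generated by a regular system of parameters with one member raised to a power. The powers of such an ideal are complete, and the powers of $K$ are unmixed. Hence $\mathcal T=\mathcal S[Kt_1,t_2,\dots,t_s]$ is a normal domain.

Put $\deg t_i=-D$. The degree zero subring $B$ of $\mathcal T$ is normal. Setting $u=1$ identifies it with $\bigoplus F_{\mathbf n}\mathbf t^{\mathbf n}$, where
$$F_{\mathbf n}=\bigoplus_{j\ge0}(J^{n_1-j})_{|\mathbf n|D+j}\qquad(J^a=S\text{ for }a\le0).$$
Note that $F_{\mathbf e_i}=I_i$.

(1) The elements $x^\alpha w^\beta z^\epsilon$, with $\beta\in\mathbb N^{c+1}$ and $\epsilon\in\{0,1\}$, form a $k$-basis of $S$. Each $J^a$ is spanned by basis elements, and hence so is each $F_{\mathbf n}$.

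Let $\mu=x^\alpha w^\beta z^\epsilon\in F_{\mathbf n}$ have degree $|\mathbf n|D+j_0$, where $\mathbf n\neq\mathbf 0$. Put
$$b=\min(|\beta|,n_1),\quad j=\min(j_0,n_1-b),\quad\gamma=n_1-b-j,\quad n'=|\mathbf n|-n_1 .$$
Then $\mu=w^{\beta'}h^\gamma\mu'$, where $|\beta'|=b$ and $\mu'$ is a basis element with
$$\deg\mu'\ge2qb+\gamma+(D+1)j+Dn'.$$
The ideal $I_1$ contains $w_lS_{\ge2q}$, $hS_{\ge1}$ and $S_{\geq D+1}$. So $\mu\in\mathbf I^{\mathbf n}$ provided that $\mu'$ splits into $b$ factors of degree $\ge2q$, $\gamma$ factors of degree $\ge1$, $j$ factors of degree $\ge D+1$ and $n'$ factors of degree $\ge D$.

If $\mu'$ involves some $w_l$, then $\gamma=j=0$. All the required degrees are then multiples of $2q$, and the splitting exists. Otherwise $\mu'$ is a product of variables of degree one and at most one $z$. We can place $z$ in any factor whose required degree is at least $2q$. So the splitting exists unless $\epsilon=1$ and $b=j=n'=0$. In this remaining case $j_0=0$, and
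$$\mathbf n=n\mathbf e_1,\qquad\mu=zh^n\xi,\qquad\xi\text{ a monomial in the }x_i\text{ of degree }n-q\ge0 .$$

Such a $\mu$ belongs to $F_{n\mathbf e_1}$ but not to $I_1^n$. Indeed, $(I_1^n)_{nD}=(J_D)^n$ maps into the first summand of $S/(w_0,\dots,w_c)=k[x]\oplus k[x]z$. On the other hand,
$$\mu^2-(x_0^qh^n\xi)\,\mu-w_0h^{2n}\xi^2=0,$$
and the two coefficients lie in $I_1^n$ and $I_1^{2n}$ by the splitting above. Thus $B$ is integral over $\mathcal R$. Being normal, it equals $\overline{\mathcal R}$, and (1) follows.

(2) We first check that, inside $\mathcal T$, the ideals generated by $B_{\mathbf e_i}$ and by $\mathfrak m\mathcal T_{\mathbf e_i}$ have the same radical. For $i\ge2$ this is clear, since $\mathfrak m=\sqrt{(x_0,\dots,x_m,w_0,\dots,w_c)}$. For $i=1$ we have
$$B_{\mathbf e_1}=\Big(\sum_l w_l\mathcal S_{2q}+h\mathcal S_1+u\mathcal S_{D+1}\Big)t_1\subseteq\mathfrak mKt_1 .$$
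Let $\mathfrak P$ be a prime containing $B_{\mathbf e_1}$ but not $\mathfrak m$. If some $x_i\notin\mathfrak P$, the display shows that $Kt_1\subseteq\mathfrak P$. Otherwise some $w_l\notin\mathfrak P$. Then $w_lt_1\in\mathfrak P$, and the relations $w_l\cdot yt_1=y\cdot w_lt_1$ for $y\in K$ again give $Kt_1\subseteq\mathfrak P$.

So $\mathfrak a\mathcal T$ has the same radical as $\mathfrak m\mathcal T\cap\mathfrak b$, where $\mathfrak b$ is $\mathcal T_{++}$ or $\mathcal T_+$ respectively. Since $K$ is a complete intersection, the local cohomology of $\mathcal S[Kt_1]$ with support in $(Kt_1)$ vanishes in nonnegative $t_1$-degrees. By the Künneth formula, $H^\bullet_{\mathfrak b}(\mathcal T)_{\mathbf n}=0$ for the degrees $\mathbf n$ under consideration. Hence also $H^\bullet_{\mathfrak m+\mathfrak b}(\mathcal T)_{\mathbf n}=0$. The Mayer–Vietoris sequence gives $H^i_{\mathfrak a}(\mathcal T)_{\mathbf n}\cong H^i_{\mathfrak m}(\mathcal T_{\mathbf n})$, which is zero unless $\mathbf n\ge\mathbf 0$.

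For $\mathbf n\ge\mathbf 0$ we take degree zero parts. As $H^\bullet_{\mathfrak m}(S)$ vanishes in nonnegative degrees, we obtain
$$[H^i_{\mathfrak a}(B)]_{\mathbf n}\cong\bigoplus_{j\ge0}H^{i}_{\mathfrak m}(J^{n_1-j})_{|\mathbf n|D+j}\cong\bigoplus_{j\ge0}H^{i-1}_{\mathfrak m}(S/J^{n_1-j})_{|\mathbf n|D+j}.$$

The module $S/J^a$ is filtered by the modules $(S/J)(-\deg y)$, where $y$ runs over the monomials in $w_0,\dots,w_c,h$ with fewer than $a$ factors. The ring $S/J$ is free over $k[x_0,x_2,\dots,x_m]$, with basis $x_1^bz^\epsilon$ for $0\le b\le D-2$. So only $i=m+1$ occurs, and for $\theta\ge D$ we have
$$\dim H^m_{\mathfrak m}(S/J)_\theta=\binom{D+q-2-\theta}{m},$$
read as zero when the upper entry is less than $m$.

A pair $(j,y)$ contributes this number with $\theta=|\mathbf n|D+j-\deg y$. If $\mathbf n=n\mathbf e_1$, $j=0$ and $y=h^{n-1}$, then $\theta=D+n-1$ and the contribution is $\binom{q-1-n}{m}$. In every other case $\theta\ge D+2q$, and the contribution is zero. Finally, multiplication by $\mathfrak m$ raises $j$, so it kills the module. ∎

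*Proof of Theorem 1.4.* Localize at $\mathfrak m$, and take $m=1$ and $q=d-1+\Delta$. Since $r\le d+s-2$, the modules entering $\Delta_{d-1}$ have total degree greater than $-s$. By Proposition 4.1, the only one that can be nonzero is $H^2_{d-2}\cong k^{\Delta}$, and it has weight one. So $\Delta_{d-1}=\Delta$, with either choice of $h^i_n$. The first non-complete product is $I_1^q$.

For the last assertion take $m=d-2$ and $q=d-1$. Then $q-1-m=0$, so Hyry's condition holds. ∎

**Example 4.2.** Let $d\ge4$, $m=1$ and $q=d-1$. Then $\Delta_{d-1}=0$, while $[H^2_{\mathcal R_{++}}(\overline{\mathcal R})]_{\mathbf e_1}$ has dimension $d-3$. So the vanishing of the defect is strictly weaker than Hyry's condition.

## 5. Examples with prescribed non-complete products

Let $C$ be a smooth complex projective curve, not necessarily connected. Let $L_1,\dots,L_s$ be ample line bundles on $C$, generated by subspaces $V_i\subseteq H^0(L_i)$. We write $L^{\mathbf n}=\bigotimes L_i^{n_i}$, and $V^{\mathbf n}\subseteq H^0(L^{\mathbf n})$ for the product $V_1^{n_1}\cdots V_s^{n_s}$.

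**Proposition 5.1.** *For every $d\ge3$ there are homogeneous $\mathfrak m$-primary ideals $I_1,\dots,I_s$ in $S=\mathbb C[x_1,\dots,x_d]$ such that $\overline{\mathbf I^{\mathbf n}}/\mathbf I^{\mathbf n}\cong H^0(L^{\mathbf n})/V^{\mathbf n}$ for all $\mathbf n\ne\mathbf 0$.*

*Proof.* **Step 1: a plane model.** A general projection of a sufficiently ample embedding gives a birational map $\nu:C\to W$ onto a nodal plane curve, of degree $e$ say. The pairs of points not separated by some $V_i$ form a family of dimension at most one, so a general projection identifies no such pair. Hence $V_i$ generates $\nu_*L_i$ over $\mathcal O_W$.

Place the plane linearly in $\mathbb P^{d-1}$. Then $W$ is a complete intersection of forms $w_0,\dots,w_{d-3}$, where $\deg w_0=e$ and the others are linear. Let $E\subset C$ be the preimage of the nodes. For a fixed large $b$, choose reduced divisors $Z_1,\dots,Z_s$, disjoint from each other and from $E$, with
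$$L_i\cong\nu^*\mathcal O_W(b)(-2E-Z_i).$$
Thus $\nu_*L_i\subseteq\mathcal O_W(b)$. For $0\le t\le|\mathbf n|$, let $\mathcal G_{\mathbf n,t}\subseteq\mathcal O_W((|\mathbf n|-t)b)$ be the subsheaf generated by all $V^{\mathbf m}$ with $\mathbf m\le\mathbf n$ and $|\mathbf m|=|\mathbf n|-t$.

The sum $\bigoplus_{\mathbf n,t}\mathcal G_{\mathbf n,t}$ is a graded quotient of a polynomial algebra over $\mathcal O_W$. Its generators are bases of the $V_i$, in degrees $(\mathbf e_i,0)$, and the constant $1$, in the degrees $(\mathbf e_i,1)$. We apply Serre's vanishing theorem to this quotient and to its defining ideal, viewed as coherent sheaves on the product of $W$ with an affine space. This gives one integer $\theta_0\ge0$ such that, for all $\mathbf n$, $t$ and all $\theta\ge\theta_0$,
$$H^1(\mathcal G_{\mathbf n,t}(\theta))=0,\qquad H^0(\mathcal G_{\mathbf n,t}(\theta))=\sum_{\mathbf m}V^{\mathbf m}S_\theta. \tag{5.1}$$
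Fix $D>\max(b,e+\theta_0)$, and let $Z_0\subset W$ be a general hypersurface section of degree $D-b$.

**Step 2: the ideals.** For $x\in Z_0\cup\dots\cup Z_s$, let $\mathfrak a_x=\mathfrak m_x\subset\mathcal O_{\mathbb P^{d-1},x}$. For a node $x$, let $\mathfrak a_x=\mathfrak m_x^2+(w_1,\dots,w_{d-3})$. In suitable analytic coordinates, $\mathfrak a_x$ and the ideal sheaf $\mathcal I_W$ are both monomial. One reads off that $\mathfrak a_x^a=\{v_x\ge a\}$ for a valuation $v_x$ with $v_x(w_l)=1$ for all $l$, and that
$$\mathfrak a_x^a\cap\mathcal I_W^c=\mathfrak a_x^{a-c}\,\mathcal I_W^c. \tag{5.2}$$
Powers with nonpositive exponent are read as the unit ideal.

Put $b_x(\mathbf n)=n_i$ for $x\in Z_i$ with $i\ge1$, and $b_x(\mathbf n)=|\mathbf n|$ at the nodes and on $Z_0$. Let $\mathcal I_{\mathbf n,t}$ be the ideal sheaf with stalks $\mathfrak a_x^{b_x(\mathbf n)-t}$ at these points, and trivial elsewhere. Multiplication by powers of the equation of $Z_0$ gives compatible isomorphisms
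$$\mathcal G_{\mathbf n,t}\cong\mathcal I_{\mathbf n,t}\mathcal O_W((|\mathbf n|-t)D).$$
Define
$$F_{\mathbf n}=\bigoplus_{j\ge0}H^0\big(\mathcal I_{\mathbf n,j}(|\mathbf n|D+j)\big)\subseteq S.$$
On homogeneous elements, $F_{\mathbf n}$ is cut out by the inequalities $\deg\ge|\mathbf n|D$ and $\deg+v_x\ge|\mathbf n|D+b_x(\mathbf n)$. The left sides extend to valuations of $S$, and the right sides are linear in $\mathbf n$. So the $F_{\mathbf n}$ are complete ideals, and $F_{\mathbf n}F_{\mathbf m}\subseteq F_{\mathbf n+\mathbf m}$.

Restricting the component $j=0$ to $W$ gives multiplicative maps $\pi_{\mathbf n}:F_{\mathbf n}\to H^0(L^{\mathbf n})$, which kill $\mathfrak mF_{\mathbf n}$. Put $I_i=\pi_{\mathbf e_i}^{-1}(V_i)$. Every $I_i$ contains $S_{D+1}$ and all the spaces $w_lS_{D-\deg w_l}$.

**Step 3: for $\mathbf n\ne\mathbf 0$, the map $\pi_{\mathbf n}$ is onto and $\ker\pi_{\mathbf n}\subseteq\mathbf I^{\mathbf n}$.** The components with $j\ge|\mathbf n|$ lie in $(S_{D+1})^{|\mathbf n|}S\subseteq\mathbf I^{\mathbf n}$.

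For $j<|\mathbf n|$, filter $\mathcal I_{\mathbf n,j}(|\mathbf n|D+j)$ by its intersections with the powers $\mathcal I_W^c$, and put $t=j+c$. By (5.2), the $c$-th quotient for $t<|\mathbf n|$ is
$$\bigoplus_{|\beta|=c}w^\beta\,\mathcal G_{\mathbf n,t}(\theta_\beta),\qquad\theta_\beta=tD+j-\deg w^\beta\ge t(D-e).$$
So (5.1) applies to it whenever $t\ge1$. The last subsheaf, with $t=|\mathbf n|$, is a twist of $\mathcal I_W^c$. Since $S/(w_0,\dots,w_{d-3})^c$ is Cohen–Macaulay of dimension two, this subsheaf has no $H^1$, and its sections are spanned by the spaces $w^\beta S_{\theta_\beta}$.

For $j=0$ the first quotient is $\nu_*L^{\mathbf n}$, and all later pieces have $H^1=0$. Hence $\pi_{\mathbf n}$ is onto. In particular, $U_i=(I_i)_D$ maps onto $V_i$.

By (5.1), the sections of any piece with $t\ge1$ are now spanned by the images of the spaces $U^{\mathbf m}w^\beta S_{\theta_\beta}$, where $\mathbf m\le\mathbf n$ and $|\mathbf m|=|\mathbf n|-t$. The space $w^\beta S_{\theta_\beta}$ is a product of $c$ spaces $w_lS_{D-\deg w_l}$ and $j$ copies of $S_{D+1}$. It therefore lies in $\mathbf I^{\mathbf n-\mathbf m}$, and $U^{\mathbf m}w^\beta S_{\theta_\beta}\subseteq\mathbf I^{\mathbf n}$. Descending induction on $c$ gives $\ker\pi_{\mathbf n}\subseteq\mathbf I^{\mathbf n}$.

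**Step 4: conclusion.** By Step 3, $F_{\mathbf n}/\mathbf I^{\mathbf n}\cong H^0(L^{\mathbf n})/V^{\mathbf n}$. Since each $V_i$ generates $L_i$, the module $\bigoplus H^0(L^{\mathbf n})$ is finite over $\operatorname{Sym}(\bigoplus V_i)$. Hence the ring $\bigoplus F_{\mathbf n}\mathbf t^{\mathbf n}$ is finite over $\mathcal R$. As $F_{\mathbf n}$ is complete, $F_{\mathbf n}=\overline{\mathbf I^{\mathbf n}}$. ∎

**Lemma 5.2.** *For each nonzero $\mathbf a\in\mathbb N^s$ there are $C$, $L_i$ and $V_i$ as above such that, for $\mathbf n\neq\mathbf 0$, we have $V^{\mathbf n}\ne H^0(L^{\mathbf n})$ if and only if $\mathbf n=\mathbf a$.*

*Proof.* Let $A$ be an abelian surface, and let $\Theta_1,\dots,\Theta_s$ be very general translates of a very ample line bundle. They are algebraically equivalent, and linearly independent in $\operatorname{Pic}A$. Put $M_i=\Theta_i^3$ and choose a smooth curve $C\in|M^{\mathbf a}|$. Let $L_i=M_i|_C$, and let $V_i$ be the image of $H^0(M_i)$.

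Ample bundles on $A$ are acyclic. So for $\mathbf n\ne\mathbf 0$, the bundle $M^{\mathbf n}$ is $0$-regular with respect to each $\Theta_i$. By Mumford's theorem [L, §1.8], the map $H^0(M^{\mathbf n})\otimes H^0(M_i)\to H^0(M^{\mathbf n+\mathbf e_i})$ is onto. Thus $V^{\mathbf n}$ is the image of $H^0(M^{\mathbf n})$, and
$$H^0(L^{\mathbf n})/V^{\mathbf n}\cong H^1(A,M^{\mathbf n-\mathbf a}).$$
If $\mathbf n\ne\mathbf a$, then $M^{\mathbf n-\mathbf a}$ is ample, anti-ample, or a nontrivial element of $\operatorname{Pic}^0A$, so this group vanishes. If $\mathbf n=\mathbf a$, it has dimension two. ∎

*Proof of Theorem 1.5.* (1) If $\Sigma$ is empty, take $I_i=\mathfrak m$. Otherwise take the disjoint union of the curves of Lemma 5.2 for $\mathbf a\in\Sigma$, with the direct sums of the spaces $V_i$. Apply Proposition 5.1 and localize at $\mathfrak m$.

(2) The module $\overline{\mathcal R}/\mathcal R$ is finitely generated over a standard graded ring. If one of its components of large degree vanishes, so do all later ones. Hence the set is finite or cofinite.

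Conversely, finite sets are covered by (1). A cofinite set is the union of a finite set and $\{n\ge g+1\}$ for some $g\ge2$. To the curves used in (1) we add a hyperelliptic curve of genus $g$, with its pencil $V=H^0(L)$ of degree two. For this curve,
$$\bigoplus_nH^0(L^n)\cong\operatorname{Sym}V\oplus\operatorname{Sym}V(-g-1),$$
so $V^n\ne H^0(L^n)$ exactly when $n\ge g+1$. Proposition 5.1 completes the proof. ∎
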